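\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short count of characters of large degree]{A short count of the irreducible characters of large degree of the upper triangular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $U_n(q)$ be the group of upper unitriangular $(n\times n)$-matrices over $\F_q$. We give a short proof, valid in every characteristic, of Le's recursions for the numbers of irreducible characters of $U_n(q)$ of the three largest degrees. It uses only the method of little groups and the fact that the index of an abelian subgroup bounds the character degrees. The same method proves the recursion for the fourth largest degree, which Le announced without proof.
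\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power, and write $U_n=U_n(q)$ for the group of upper unitriangular $(n\times n)$-matrices over $\F_q$. By results of Isaacs \cite{Is95} and Huppert \cite{Hup}, its irreducible character degrees are $1,q,\dots,q^{\mu(n)}$, where $\mu(n)=\lfloor (n-1)^2/4\rfloor$. Let $N_{n,e}(q)$ be the number of irreducible characters of degree $q^e$. Refining Higman's conjecture \cite{Hig} on the class number of $U_n$, Lehrer \cite{Leh} predicted that $N_{n,e}(q)$ is an integer polynomial in $q$. Isaacs \cite{Is07} predicted further that its expansion in powers of $q-1$ has nonnegative coefficients.

The characters of the two largest degrees were counted by Isaacs \cite{Is07}. Marjoram \cite{Mar} had earlier treated the largest degree, and the three largest when $n$ is even. Le \cite{Le} then obtained the following theorem, of which we give a new proof.

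\begin{theorem}[Le]\label{thm:main}
Let $q$ be any prime power.
\begin{itemize}
\item[(i)] If $n\geq 3$, then
\[N_{n,\mu(n)}(q)=(q-1)N_{n-2,\mu(n-2)}(q).\]
\item[(ii)] If $n\geq 5$, then
\[N_{n,\mu(n)-1}(q)=(q-1)N_{n-2,\mu(n-2)-1}(q)+q(q-1)^2N_{n-4,\mu(n-4)}(q).\]
\item[(iii)] If $n\geq 7$, then
\begin{align*}
N_{n,\mu(n)-2}(q)={}&(q-1)N_{n-2,\mu(n-2)-2}(q)+q(q-1)^2N_{n-4,\mu(n-4)-1}(q)\\
&+(2q^2+q-1)(q-1)^3N_{n-6,\mu(n-6)}(q).
\end{align*}
\end{itemize}
\end{theorem}

Le's proof starts from Andr\'e's partition \cite{And} of $\Irr(U_n)$ by supercharacters. It decomposes tensor products of elementary characters by chains of inductions, builds five families of characters of the third largest degree, and then shows that there are no others. Lim's recent asymptotic formulae \cite{Lim}, which cover a much wider range of degrees, also rest on supercharacters.

We use no supercharacters. We sort the characters by their restriction to the last column, and one abelian subgroup shows that only the first $k+1$ kinds of restriction can give degree $q^{\mu(n)-k}$ when $n\geq 2k+3$. Parts (i) and (ii) follow at once. Part (iii) needs one further group, $\{g\in U_{n-2}:g_{12}=0\}$. This group is normalized by $\GL_2(q)$, and the symmetry reduces its count to a single case.

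Applying little groups to $U_n$ is an old idea, found in the work of Lehrer and Marjoram. Lemma \ref{lem:orbits} is well known; up to reflection in the antidiagonal it appears in Loukaki \cite[Section 3]{Lou}. Isaacs \cite[Lemma 7.3]{Is07} bounds the character degrees of the same stabilizers, and Ignatev and Panov \cite[Proposition 3.2]{IP} have a related result for coadjoint orbits. Lemma \ref{lem:bound} is a bound of this kind, stated so that it passes to subgroups. We therefore claim no novelty for the treatment of (i) and (ii).

The work closest to our proof of (iii) is that of Loukaki and of Ignatev and Venchakov. Loukaki \cite{Lou} counts characters of small degree, and in doing so uses the groups called $K_m$ and $L_m$ below. She also announces a sequel on the three largest degrees; we have seen neither that sequel nor the unpublished thesis \cite{Mar}. Ignatev and Venchakov \cite{IV} use little groups to compute, in large characteristic, the values of one family of characters of the third largest degree. We adapt the word \emph{depth} from them.

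Our argument also proves the next recursion, which is stated in \cite{Le} with only an outline of a method.

\begin{theorem}\label{thm:fourth}
If $n\geq 9$, then
\begin{align*}
N_{n,\mu(n)-3}(q)={}&(q-1)N_{n-2,\mu(n-2)-3}(q)+q(q-1)^2N_{n-4,\mu(n-4)-2}(q)\\
&+(2q^2+q-1)(q-1)^3N_{n-6,\mu(n-6)-1}(q)\\
&+q^2(q-1)^3N_{n-6,\mu(n-6)}(q)\\
&+(4q^3+4q^2-3q-1)(q-1)^4N_{n-8,\mu(n-8)}(q).
\end{align*}
\end{theorem}

Section \ref{sec:facts} recalls the method of little groups, which is the only result we quote, and proves two lemmas. Theorem \ref{thm:main} is proved in Sections \ref{sub:one}--\ref{sub:three}. Section \ref{sub:four} contains the additional work needed for Theorem \ref{thm:fourth}.

\section{Some facts about the characters of $U_n(q)$}\label{sec:facts}

For a finite group $G$, let $N(G,e)$ be the number of $\chi\in\Irr(G)$ with $\chi(1)=q^e$. The definition of $\mu$ gives
\[\mu(n)-\mu(n-1)=\lfloor (n-1)/2\rfloor,\qquad \mu(n)-\mu(n-2)=n-2.\]

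Let $G\leq U_m$ and $0\leq r\leq m$. Then $G$ acts on the column space $\F_q^r$ through its upper left $(r\times r)$-block, and we put
\[G[r]:=\F_q^r\rtimes G.\]
Thus $G[0]=G$ and $G[1]=\F_q\times G$. Splitting off the last column gives $U_n=U_{n-1}[n-1]$.

Fix a nontrivial additive character $\theta$ of $\F_q$. The irreducible characters of $\F_q^r$ are the maps $v\mapsto\theta(fv)$, one for each row vector $f$ of length $r$. The group $G$ permutes them by multiplying $f$ on the right by the same block. Let $G_f$ be the stabilizer of $f$. The method of little groups \cite[Section 8.2, Proposition 25]{Ser} says that $\Irr(G[r])$ is in bijection with the pairs $(f,\psi)$, where $f$ runs over representatives of the $G$-orbits and $\psi\in\Irr(G_f)$. The character attached to $(f,\psi)$ has degree $|G:G_f|\,\psi(1)$, and we say that it \emph{lies over} $f$. In particular,
\begin{equation}\label{eq:little}
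\text{an orbit $fG$ of size $q^\ell$ contributes $N(G_f,e-\ell)$ to $N(G[r],e)$.}
\end{equation}

The \emph{depth} of a row vector is the number of zeros with which it begins, so the depth of a zero vector is its length. Depth is constant on orbits. We write $\eps_1,\eps_2,\dots$ for the standard row vectors.

\begin{lemma}\label{lem:orbits}
Let $n\geq 3$ and $0\leq r\leq n-2$. The row vectors of length $n-1$ and depth $r$ form $q-1$ orbits under $U_{n-1}$. Each orbit has size $q^{n-2-r}$, and its stabilizers are isomorphic to $U_{n-2}[r]$.
\end{lemma}

\begin{proof}
The vector $\eps_{r+1}g$ is row $r+1$ of $g$. So for $c\neq0$ the orbit of $c\eps_{r+1}$ consists of all vectors $(0,\dots,0,c,*,\dots,*)$ of depth $r$. The stabilizer consists of the matrices whose row $r+1$ is $\eps_{r+1}$, and
\[
\begin{pmatrix}x&v&y\\0&1&0\\0&0&z\end{pmatrix}\longmapsto
\left(v,\begin{pmatrix}x&y\\0&z\end{pmatrix}\right)
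\]
is an isomorphism from it onto $U_{n-2}[r]$.
\end{proof}

Let $B_m\leq U_m$ be the group of all matrices $\left(\begin{smallmatrix}I_a&*\\0&I_{m-a}\end{smallmatrix}\right)$, where $a=\lceil m/2\rceil$. It is abelian, it fixes the first $a$ standard column vectors, and
\[|U_m:B_m|=q^{\binom m2-a(m-a)}=q^{\mu(m)}.\]
By Frobenius reciprocity, the degree of an irreducible character is at most the index of any abelian subgroup. Hence the degrees of $U_m$ are at most $q^{\mu(m)}$. The same subgroup gives the following refinement.

\begin{lemma}\label{lem:bound}
Let $k\geq 1$, $n\geq 2k+1$ and $G\leq U_{n-1}$. If $\chi\in\Irr(G[n-1])$ lies over a vector $f$ of depth at least $k$, then $\chi(1)\leq q^{\mu(n)-k}$.
\end{lemma}

\begin{proof}
It is enough to find an abelian subgroup $A\leq U_{n-1}$ which fixes $f$ and has index at most $q^{\mu(n)-k}$. For then
\[\chi(1)\leq|G:G_f|\,|G_f:G\cap A|=|G:G\cap A|\leq|U_{n-1}:A|.\]
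If $f=0$, take $A=B_{n-1}$; this works because $\mu(n)-\mu(n-1)\geq k$. Otherwise the stabilizer of $f$ in $U_{n-1}$ is a copy of $U_{n-2}[r]$, where $r\geq k$ is the depth of $f$. As $k\leq\lceil (n-2)/2\rceil$, the group $B_{n-2}$ centralizes the span $\F_q^k$ of the first $k$ standard vectors of $\F_q^r$. Take $A=\F_q^k\times B_{n-2}$. Its index in $U_{n-1}$ is
\[q^{n-2-r}\cdot q^{r-k}\cdot q^{\mu(n-2)}=q^{\mu(n)-k}.\qedhere\]
\end{proof}

\section{Irreducible characters of $U_n(q)$ of large degree}

We abbreviate $M_k(n):=N_{n,\mu(n)-k}(q)$. Let $k\geq0$ and $n\geq 2k+3$. By Lemma \ref{lem:bound}, applied with $k+1$ in place of $k$, every irreducible character of $U_n=U_{n-1}[n-1]$ of degree $q^{\mu(n)-k}$ lies over a vector of depth at most $k$. So \eqref{eq:little} and Lemma \ref{lem:orbits} give
\begin{equation}\label{eq:master}
M_k(n)=(q-1)\sum_{r=0}^{k}N\bigl(U_{n-2}[r],\,\mu(n-2)-k+r\bigr)\qquad(n\geq 2k+3).
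\end{equation}
The summand for $r=0$ is $M_k(n-2)$. Since $U_{n-2}[1]=\F_q\times U_{n-2}$, the summand for $r=1$ is $qM_{k-1}(n-2)$.

\subsection{The characters of largest degree}\label{sub:one}

For $k=0$ and $n\geq3$, formula \eqref{eq:master} reads $M_0(n)=(q-1)M_0(n-2)$. This is Theorem \ref{thm:main} (i).

\subsection{The characters of second largest degree}

For $k=1$ and $n\geq5$, it reads
\begin{equation}\label{eq:two}
M_1(n)=(q-1)\bigl(M_1(n-2)+qM_0(n-2)\bigr).
\end{equation}
Substituting $M_0(n-2)=(q-1)M_0(n-4)$ gives Theorem \ref{thm:main} (ii).

\subsection{The characters of third largest degree}\label{sub:three}

For $k=2$ we need the summand with $r=2$. Put $K_m:=\{g\in U_m:g_{12}=0\}$. An element $g\in U_m$ sends the row vector $(a,b)$ to $(a,b+ag_{12})$. So there are $q$ fixed vectors, and $q-1$ orbits of size $q$ with stabilizer $K_m$. By \eqref{eq:little},
\begin{equation}\label{eq:U2}
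N(U_m[2],e)=qN(U_m,e)+(q-1)N(K_m,e-1).
\end{equation}

\begin{lemma}\label{lem:K}
If $m\geq5$, then $N(K_m,\mu(m)-1)=(q+1)M_0(m)$.
\end{lemma}

\begin{proof}
We have $K_m=K_{m-1}[m-1]$. By Lemma \ref{lem:bound}, the characters over vectors of depth at least $2$ have degree at most $q^{\mu(m)-2}$. The other vectors form $q^2-1$ orbits $\{(a,b,*,\dots,*)\}$ of size $q^{m-3}$, one for each $(a,b)\neq(0,0)$.

The matrices $\diag(h,I_{m-3})$ with $h\in\GL_2(q)$ normalize $K_{m-1}$, and they permute the representatives $(a,b,0,\dots,0)$ transitively. So all the stabilizers are isomorphic to that of $\eps_1$, which is $U_{m-2}$. Since $\mu(m)-1-(m-3)=\mu(m-2)$, we get from \eqref{eq:little} and part (i) that
\[N(K_m,\mu(m)-1)=(q^2-1)M_0(m-2)=(q+1)M_0(m).\qedhere\]
\end{proof}

By \eqref{eq:U2} and Lemma \ref{lem:K}, $N(U_m[2],\mu(m))=(q^2+q-1)M_0(m)$ for $m\geq5$. Hence for $k=2$ and $n\geq7$, formula \eqref{eq:master} reads
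\begin{equation}\label{eq:three}
M_2(n)=(q-1)\bigl(M_2(n-2)+qM_1(n-2)+(q^2+q-1)M_0(n-2)\bigr).
\end{equation}
By parts (ii) and (i),
\begin{align*}
M_1(n-2)&=(q-1)M_1(n-4)+q(q-1)^2M_0(n-6),\\
M_0(n-2)&=(q-1)^2M_0(n-6).
\end{align*}
Substituting these into \eqref{eq:three} gives part (iii). The proof of Theorem \ref{thm:main} is complete. \qed

\subsection{The characters of fourth largest degree}\label{sub:four}

Two more groups occur for $k=3$:
\[L_m:=\{g\in U_m:g_{23}=0\},\qquad P_m:=\{g\in U_m:g_{12}=g_{13}=0\}.\]
On row vectors of length $3$, the group $U_m$ has $q$ fixed vectors, $q-1$ orbits of size $q$ and $q-1$ orbits of size $q^2$. These orbits are represented by the nonzero multiples of $\eps_2$ and of $\eps_1$, whose stabilizers are $L_m$ and $P_m$ respectively. So
\begin{equation}\label{eq:U3}
N(U_m[3],e)=qN(U_m,e)+(q-1)\bigl(N(L_m,e-1)+N(P_m,e-2)\bigr).
\end{equation}

\begin{lemma}\label{lem:KLP}
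If $m\geq7$, then
\begin{itemize}
\item[(a)] $N(K_m,\mu(m)-2)=(q^2-1)M_1(m-2)$,
\item[(b)] $N(L_m,\mu(m)-1)=(q+1)M_0(m)$,
\item[(c)] $N(P_m,\mu(m)-2)=(q^2+2q)M_0(m)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $X=K,L,P$ we apply \eqref{eq:little} to $X_m=X_{m-1}[m-1]$. By Lemma \ref{lem:bound}, only vectors of depth at most $2$ contribute in (a) and (c), and only those of depth at most $1$ in (b). The stabilizers of the $\eps_i$ are read off from the isomorphism in Lemma \ref{lem:orbits}. We also use that $N(K_{m-2},\mu(m-2))=0$. Indeed, the proof of Lemma \ref{lem:K} shows that the degrees of $K_j$ are at most $q^{\mu(j)-1}$ for $j\geq5$.

(a) The orbits of depth at most $1$ were found in Lemma \ref{lem:K}, and they contribute $(q^2-1)M_1(m-2)$. Those of depth $2$ have size $q^{m-4}$ and stabilizer $\F_q^2\times K_{m-2}$. Each contributes $q^2N(K_{m-2},\mu(m-2))=0$.

(b) There are $q-1$ orbits of depth $0$, with size $q^{m-2}$ and stabilizer $K_{m-2}$. By Lemma \ref{lem:K} they contribute $(q-1)(q+1)M_0(m-2)=(q+1)M_0(m)$. An orbit of depth $1$ has the form $\{(0,b,c,*,\dots,*)\}$, so it has size $q^{m-4}$, and its stabilizers embed in $\F_q\times U_{m-2}$. The characters over it have degree at most $q^{m-4+\mu(m-2)}=q^{\mu(m)-2}$.

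(c) Let $h\in\GL_3(q)$ satisfy $h_{12}=h_{31}=h_{32}=0$. Conjugation by $h$ rescales the matrix unit in position $(2,3)$, so $\diag(h,I_{m-4})$ normalizes $P_{m-1}$. These matrices carry $\eps_1$, $\eps_2$, $\eps_3$ into every orbit in the first, second and third line, respectively, of the following table, which lists all orbits of depth at most $2$.
\[
\begin{array}{l|c|c|c}
\text{orbit}&\text{number}&\text{size}&\text{stabilizer}\\ \hline
(a,0,c,*,\dots,*),\ a\neq0&q(q-1)&q^{m-4}&U_{m-2}\\
(a,b,*,*,\dots,*),\ b\neq0&q(q-1)&q^{m-3}&K_{m-2}\\
(0,0,c,*,\dots,*),\ c\neq0&q-1&q^{m-4}&\F_q\times K_{m-2}
\end{array}
\]
By Theorem \ref{thm:main} (i) and Lemma \ref{lem:K}, the three lines contribute $qM_0(m)$, $q(q+1)M_0(m)$ and $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourth}]
Put $m=n-2\geq7$. By \eqref{eq:two} and Theorem \ref{thm:main} (i), we have $(q-1)M_1(m-2)=M_1(m)-qM_0(m)$. So \eqref{eq:U2}, \eqref{eq:U3} and Lemma \ref{lem:KLP} give
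\begin{align*}
N(U_m[2],\mu(m)-1)&=(q^2+q-1)M_1(m)-(q^3-q)M_0(m),\\
N(U_m[3],\mu(m))&=(q^3+2q^2-q-1)M_0(m).
\end{align*}
Formula \eqref{eq:master} with $k=3$ now reads
\[M_3(n)=(q-1)\bigl(M_3(m)+qM_2(m)+(q^2+q-1)M_1(m)+(2q^2-1)M_0(m)\bigr).\]
Expanding the last three terms by \eqref{eq:three}, \eqref{eq:two} and Theorem \ref{thm:main} (i), we obtain
\begin{align*}
M_3(n)={}&(q-1)M_3(n-2)+q(q-1)^2M_2(n-4)\\
&+(2q^2+q-1)(q-1)^3M_1(n-6)\\
&+(4q^3+5q^2-3q-1)(q-1)^3M_0(n-6).
\end{align*}
This is the stated formula, because $M_0(n-6)=(q-1)M_0(n-8)$.
\end{proof}

\end{document}
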